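# SUM RULES FOR RESONANT ANDREEV SCATTERING IN MULTI-LEVEL SUPERCONDUCTING NANOSTRUCTURES

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.**

Exact bounds on finite-voltage Andreev resonances are derived for non-interacting dots with any number of levels and channels and any coupling strength. For a normal lead – dot – superconductor structure with a finite gap, we obtain a sum rule over the plane of gate and bias voltage, whose value depends only on the pairing induced in the dot. A local form of this rule bounds the resonant weight remaining in a window of bias. Secondly, for energy-independent pairing, we prove that no dot carries more integrated conductance than a single level with the same total couplings. The same holds for the generating function of the transferred charge. Finally, in the same limit, we show that perfect Andreev reflection survives at non-zero bias whenever the total pairing exceeds the total normal width. The constants in the sum rules and this threshold are optimal.

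&nbsp;

Below the gap of a superconductor, a quantum dot conducts by converting an incident electron into a hole. Claughton, Leadbeater, Lambert and Prigodin [1] pointed out that at finite voltage this process is resonant only if an electron level and a hole level are both in position. From a two-level truncation, supported by numerical examples, they predicted that superconductivity destroys most finite-voltage resonances and that the survivors are double-peaked. Their argument requires well separated levels and does not quantify how much is lost.

The zero-voltage resonance is described in [2], and the peaks produced by several levels in [3]. Exact conductance formulae for a single-channel probe of an arbitrary Andreev spectrum appear in [4]. The voltage dependence of the ensemble average for chaotic dots with many channels was calculated in [5]. More recently, general inequalities have been found for the current noise [6] and the Josephson energy [7] of hybrid structures. To our knowledge, none of this work limits the total weight of the finite-voltage resonances of an arbitrary dot.

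In this Letter we obtain such limits, with no assumption of isolated levels, weak coupling, randomness or time-reversal symmetry. Their closest relatives are the Bode–Fano bound [8] and the sum rules for passive systems and their scattering matrices [9], from which we borrow the use of a logarithmic weight and of Herglotz functions. Those rules integrate over one frequency. Here the integral runs over both gate and bias voltage, and the result is quadratic in the coupling to the superconductor. This quadratic dependence expresses the destruction of resonances.

We use the standard wide-band description of the contacts (see, for example, [5]). The dot has $M$ spin-degenerate orbitals and Hamiltonian $H-\mu$, where $H$ is any Hermitian matrix and $\mu$ is set by a gate. A matrix $W$ couples it to the normal channels. A matrix $U$ couples it to one or more superconductors of gap $\Delta$, the phase $\phi_l$ of superconductor $l$ entering as a factor $e^{i\phi_l/2}$ in its columns. We write

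$$\Gamma=WW^\dagger,\quad \Gamma_S=UU^\dagger,\quad P=UU^T,\quad \gamma={\rm Tr}\,\Gamma,\quad p^2={\rm Tr}\,PP^\dagger ,$$

and call $\gamma$ the total normal width and $p$ the total pairing. The Green's function of the dot is given by

$${\cal G}^{-1}=\begin{pmatrix}E+\mu-H+i\Gamma+a\Gamma_S& bP\\ bP^\dagger& E-\mu+H^*+i\Gamma^*+a\Gamma_S^*\end{pmatrix},\tag{1}$$

where $a=E/\sqrt{\Delta^2-E^2}$ and $b=\Delta/\sqrt{\Delta^2-E^2}$. The root is positive in the gap and is continued through ${\rm Im}\,E>0$. For $|E|<\Delta$ the scattering matrix is unitary, and

$$r_{ee}=1-2iW^\dagger{\cal G}_{ee}W,\qquad r_{he}=-2iW^T{\cal G}_{he}W,\qquad R\equiv r_{he}^\dagger r_{he}=1-r_{ee}^\dagger r_{ee}.\tag{2}$$

The zero-temperature differential conductance at $eV=E$ is $G=2\,{\rm Tr}\,R$, in units of $2e^2/h$ [10]. We measure the resonant weight at a given bias by

$$\Lambda(E)=-\int_{-\infty}^{\infty} d\mu\,\ln\det(1-R)\ \ge\ \tfrac12\int_{-\infty}^{\infty} d\mu\;G ,$$

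so that every upper bound on $\Lambda$ also bounds the conductance. Below, ${\rm Im}\,A=(A-A^\dagger)/2i$, the symbols $\|A\|$, $\|A\|_1$, $\|A\|_2$ denote the operator, trace and Hilbert–Schmidt norms, and $\tau_x,\tau_z$ are Pauli matrices acting on the two blocks.

Our first result is that, **for every dot and every gap,**

$$\int_{-\Delta}^{\Delta}dE\,\Big(1-\frac{E^2}{\Delta^2}\Big)\Lambda(E)\ \le\ 2\pi^2p^2 .\tag{3}$$

The right-hand side contains neither $H$ nor the normal contact. Equation (14) below identifies the difference between the two sides exactly.

There is also a local form. For $\omega>0$, define

$$K(\mu)=U^\dagger(\mu+i\omega-H+i\Gamma)^{-1}U,\qquad \rho(\mu)=-{\rm Im}\,K(\mu),\qquad x_\omega=\sup_\mu\|\rho(\mu)\| .\tag{4}$$

The matrix $\rho\ge0$ is the normal-state local density of states at the superconducting contact, broadened by $\omega$ and made dimensionless by the coupling. **For every $\omega>0$,**

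$$\int_{-\Delta}^{\Delta}dE\,\frac{\omega/\pi}{E^2+\omega^2}\Big(1-\frac{E^2}{\Delta^2}\Big)\Lambda(E)\ \le\ 4\int d\mu\,{\rm Tr}\,\rho^2\ \le\ 4\pi\,x_\omega\,{\rm Tr}\,\Gamma_S .\tag{5}$$

To see what (5) implies, suppose that the levels $\epsilon_j$ of $H$ are at least $\delta$ apart. Let $\gamma_j$ and $\eta_j\le\eta$ be the diagonal elements of $\Gamma$ and $\Gamma_S$ in the eigenbasis of $H$. Put $C=\omega+\Gamma$ and $\omega'=\omega+\|\Gamma\|$. The inverse of $-{\rm Im}\,(\mu-H+iC)^{-1}$ is

$$(\mu-H)C^{-1}(\mu-H)+C\ \ge\ (\mu-H)^2/\omega'+\omega .$$

Hence

$$x_\omega\le\sup_\mu\sum_j\frac{\eta_j\,\omega'}{(\mu-\epsilon_j)^2+\omega\omega'}\le\eta\left[\frac1\omega+\frac\pi\delta\sqrt{\frac{\omega'}{\omega}}\right],\tag{6}$$

where the sum has been bounded by the peak of the Lorentzian plus $1/\delta$ times its integral.

If $\delta$ and $\|\Gamma\|$ are at most $\omega$, and $\omega\le\Delta/2$, the average of $\int G\,d\mu$ over $|E|<\omega$ is therefore at most a numerical constant times $(\eta/\delta)\sum_j\eta_j$. With the superconductor in its normal state, isolated Breit–Wigner resonances give $4\pi\sum_j\gamma_j\eta_j/(\gamma_j+\eta_j)$ at every bias. For $\gamma_j\gtrsim\eta_j$, the surviving fraction of the weight is thus at most of order $\eta/\delta$, however many levels the dot contains.

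The derivation of (3) and (5) rests on the resonance poles in the complex plane of the gate voltage. For a matrix $A$ with eigenvalues $z_j$, let $\sigma(A)=\sum_j|{\rm Im}\,z_j|$, and let $\sigma_-(A)$ be the part of this sum coming from the lower half-plane. We need two standard facts. For matrices of equal size, with symmetric limits of integration,

$$\int d\mu\,\ln\left|\frac{\det(\mu-A)}{\det(\mu-A')}\right|=\pi\,[\sigma(A)-\sigma(A')],\tag{7}$$

as follows by integrating $\ln|\mu-z_j|$ term by term. Also

$$\sigma(A)\le\|{\rm Im}\,A\|_1 ,\tag{8}$$

because the ${\rm Im}\,z_j$ are the diagonal elements of ${\rm Im}\,A$ in a Schur basis of $A$. This inequality is due to Ky Fan [11].

Write $\tau_z{\cal G}^{-1}=\mu-X(E)$, with

$$X=\begin{pmatrix}H-E-i\Gamma-a\Gamma_S&-bP\\ bP^\dagger&H^*+E+i\Gamma^*+a\Gamma_S^*\end{pmatrix}.\tag{9}$$

Let $X'$ be obtained from $X$ by reversing the sign of $i\Gamma$ in the upper-left block, as in the theory of reflection zeros [12]. Equation (2) gives $\det r_{ee}=\det(\mu-X')/\det(\mu-X)$. Since ${\rm Im}\,{\rm Tr}\,X'=2\gamma$, we have $\sigma(X')=2\gamma+2\sigma_-(X')$. In the gap, (7) then yields

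$$\Lambda(E)=2\pi\,[\sigma(X)-2\gamma]-4\pi\,\sigma_-(X').\tag{10}$$

Now let ${\rm Im}\,E>0$. The superconductors contribute $(U\oplus U^*)(a+b\tau_x)(U\oplus U^*)^\dagger$ to (1). Both $a+b=\sqrt{(\Delta+E)/(\Delta-E)}$ and $a-b=-1/(a+b)$ lie in the upper half-plane. Thus ${\rm Im}\,{\cal G}^{-1}>0$ for real $\mu$, and $X$ has no real eigenvalue.

Let $Z(E)$ be the sum of the eigenvalues of $X$ above the real axis minus the sum of those below. This function is analytic, and ${\rm Im}\,Z=\sigma(X)$. For the block-diagonal part $X_0$ of $X$, the same quantity is $Z_0=2ME+2i\gamma+2a\,{\rm Tr}\,\Gamma_S$. We shall show that

$$F(E)=\frac{Z-Z_0}{b^2}=\Big(1-\frac{E^2}{\Delta^2}\Big)(Z-Z_0)\tag{11}$$

is a Herglotz function, that is, ${\rm Im}\,F\ge0$.

For large $|E|$, the eigenvalues form two clusters of $M$, around $E$ and around $-E$. The first cluster lies above the real axis when $E$ is imaginary, and hence by continuity for all large $E$ with ${\rm Im}\,E>0$. Second-order perturbation theory in $bP$ shifts its sum by $-b^2p^2/2E+O(b^2/E^2)$. The other cluster shifts by the opposite amount. Therefore, uniformly in the direction of $E$,

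$$F(E)=-p^2/E+O(E^{-2}).\tag{12}$$

Near $E=\pm\Delta$ we have $Z-Z_0=O(b)$, so $F\to0$. At every other real $E$, ${\rm Im}\,F$ tends continuously to $b^{-2}[\sigma(X)-\sigma(X_0)]$.

Inside the gap $\sigma(X_0)=2\gamma$, and this boundary value is non-negative by (10). Outside the gap $a=i|a|$ and $b$ is imaginary, so $X-X_0$ is Hermitian. Equation (8) then gives

$$\sigma(X)\le\|{\rm Im}\,X_0\|_1=2\gamma+2|a|\,{\rm Tr}\,\Gamma_S=\sigma(X_0).$$

Since $b^{-2}<0$ there, the boundary value is again non-negative. This matching of signs is what allows the continuum above the gap to be discarded.

The harmonic function ${\rm Im}\,F$ is bounded and continuous on the closed half-plane, so it is the Poisson integral of its boundary values. In particular,

$${\rm Im}\,F(i\omega)=\int_{-\infty}^\infty dE\,\frac{\omega/\pi}{E^2+\omega^2}\,{\rm Im}\,F(E).\tag{13}$$

Multiply by $\pi\omega$ and let $\omega\to\infty$. Equation (12) and monotone convergence give $\int{\rm Im}\,F\,dE=\pi p^2$. With (10), this is the exact sum rule

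$$\int_{-\Delta}^{\Delta}dE\,\Big(1-\frac{E^2}{\Delta^2}\Big)\big[\Lambda+4\pi\sigma_-(X')\big]+2\pi\int_{|E|>\Delta}dE\;{\rm Im}\,F=2\pi^2p^2 .\tag{14}$$

Every term is non-negative, which proves (3).

By (10) and (13), the left-hand side of (5) is at most $2\pi\,{\rm Im}\,F(i\omega)$. At $E=i\omega$, $b$ is real and $a=i\alpha$ with $\alpha>0$. The diagonal blocks of $\mu-X$ are then complex conjugates of one another, and a Schur complement gives

$$\frac{\det(\mu-X)}{\det(\mu-X_0)}=\det(1+b^2\tilde K^*\tilde K),\qquad \tilde K=(1+i\alpha K)^{-1}K .$$

The Hermitian part of $1+i\alpha K$ is $1+\alpha\rho\ge1$, so $\|\tilde K\|_2\le\|K\|_2$. Using (7) and $|\det(1+A)|\le e^{\|A\|_1}$, we find

$${\rm Im}\,F(i\omega)\le\frac1\pi\int d\mu\,\|K\|_2^2=\frac2\pi\int d\mu\,{\rm Tr}\,\rho^2 .\tag{15}$$

The equality holds because $K$ is analytic in the upper half-plane and decays as $1/\mu$, so that $\int{\rm Tr}\,K^2d\mu=0$. Finally $\int{\rm Tr}\,\rho\,d\mu=\pi\,{\rm Tr}\,\Gamma_S$, and (5) follows.

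We turn next to energy-independent pairing, for which $a=0$, $b=1$ and $P$ may be any matrix. This describes the limit $\Delta\to\infty$. It also describes a superconducting dot with a fixed pair potential $P$, in which case ${\rm Tr}\,R$ is the total Andreev probability summed over all normal leads. The derivation of (14) applies unchanged, with $\Delta=\infty$ and no continuum term.

In this case the dependence on the normal contact can also be determined sharply. For $\lambda\le1$, define

$$f_\lambda(R)=-\frac1\lambda\ln\det(1-\lambda R),\qquad B_\lambda(\gamma,\gamma')=\frac{2\pi}{\lambda}\Big[\gamma+\gamma'-\sqrt{(\gamma+\gamma')^2-4\lambda\gamma\gamma'}\,\Big],\tag{16}$$

with $\lambda=0$ understood as a limit, so that $f_0={\rm Tr}\,R$. For $\lambda=1-e^u$, the quantity $-\lambda f_\lambda$ is the cumulant generating function for Andreev events at a given energy [13].

Our second result is that, **for every dot with energy-independent pairing and every $\lambda\le1$,**

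$$\iint dE\,d\mu\;f_\lambda(R)\ \le\ \frac12\int_{-\infty}^\infty dy\;B_\lambda\Big(\gamma,\frac{\gamma p^2}{y^2+\gamma^2}\Big),\tag{17}$$

**with equality for a single level.** Since $B_0=4\pi\gamma\gamma'/(\gamma+\gamma')$, the case $\lambda=0$ reads

$$\iint dE\,d\mu\;G\ \le\ \frac{4\pi^2\,\gamma\,p^2}{\sqrt{\gamma^2+p^2}} .\tag{18}$$

Normal-state resonances occupy infinite strips of the $(\mu,E)$ plane. By (18), the region where the Andreev conductance exceeds any fixed value has finite area, bounded independently of $H$.

Since $B_1=4\pi\min(\gamma,\gamma')$, the case $\lambda=1$ reads

$$\int dE\,\Lambda\ \le\ \begin{cases}2\pi^2p^2,&p\le\gamma,\\[2pt] 4\pi\big[\gamma\sqrt{p^2-\gamma^2}+p^2\arcsin(\gamma/p)\big],&p>\gamma .\end{cases}\tag{19}$$

A single level attains (19). Taking such a level with $p=\gamma\ll\Delta$ and applying Fatou's lemma shows that the constant in (3) is optimal for every $\Delta$. The constant 4 in (5) is optimal too, because for real $U$ the limit $\omega\to\infty$ of (5) reproduces (3).

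To prove (17), we may assume $\Gamma>0$ and $\lambda\ne0,1$. The other cases follow by adding weakly coupled channels, $\Gamma\to\Gamma+\varepsilon$, and taking limits with Fatou's lemma, since $f_\lambda\ge0$.

Introduce the electron and hole energies $x=\mu+E$ and $y=\mu-E$, so that $dE\,d\mu=dx\,dy/2$. Let $h=(H^*+i\Gamma^*-y)^{-1}$. Eliminating the holes from (1) gives

$$R=4W^\dagger g^\dagger\Gamma' gW,\qquad g=(x-H'+i\Gamma+i\Gamma')^{-1},\qquad \Gamma'=Ph^\dagger\Gamma^*hP^\dagger,\tag{20}$$

where $H'=H+\frac12P(h+h^\dagger)P^\dagger$. At fixed $y$, this is the transmission problem of a normal dot whose second lead has total width $\gamma'(y)={\rm Tr}\,\Gamma'$. We first show that any such dot satisfies

$$\int dx\,f_\lambda(R)\le B_\lambda(\gamma,\gamma').\tag{21}$$

Put $\lambda=\sin^2\theta$, with $0<\theta<\pi/2$ if $\lambda>0$ and $\theta$ imaginary if $\lambda<0$. Define

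$$L_\pm=e^{\pm i\theta}\Gamma+e^{\mp i\theta}\Gamma',\qquad Y=\begin{pmatrix}H'&iL_+\\ iL_-&H'\end{pmatrix}=H'\otimes1+i\Gamma\otimes m+i\Gamma'\otimes m' .$$

In the basis $(e^{i\theta},-1)$, $(e^{-i\theta},1)$, the $2\times2$ matrices $m$ and $m'$ become

$$\begin{pmatrix}-1&c\\0&1\end{pmatrix},\qquad\begin{pmatrix}-1&0\\c'&1\end{pmatrix},\qquad cc'={\rm Tr}\,mm'-2=-4\lambda .$$

A Schur complement therefore gives $\det(x-Y)=|\det g|^{-2}\det(1-\lambda R)$. Because $R\le1$ and $\lambda<1$, $Y$ has no real eigenvalue. By (7),

$$\int dx\,f_\lambda(R)=\frac\pi\lambda\,\big[2(\gamma+\gamma')-\sigma(Y)\big].\tag{22}$$

Let $D^2={\rm Tr}\,L_+\,{\rm Tr}\,L_-=(\gamma+\gamma')^2-4\lambda\gamma\gamma'$. Then (21) requires $\sigma(Y)\le2D$ for $\lambda<0$ and $\sigma(Y)\ge2D$ for $\lambda>0$.

For $\lambda<0$, both $L_\pm$ are positive. A diagonal similarity replaces them by $k^{\pm1}L_\pm$ for any $k>0$. Equation (8) then gives $\sigma(Y)\le k\,{\rm Tr}\,L_++k^{-1}{\rm Tr}\,L_-$, whose minimum over $k$ is $2D$.

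For $\lambda>0$, we use the invariant-subspace method for Riccati equations [14]. Here $L_-=L_+^\dagger$ and $Y^\dagger=\tau_zY\tau_z$, so exactly $M$ eigenvalues lie in the upper half-plane. The evolution $e^{iYt}$ conserves $\psi^\dagger\tau_z\psi$, and it decays on the invariant subspace of these eigenvalues. The form $\psi^\dagger\tau_z\psi$ must therefore vanish on that subspace, which consequently consists of the vectors $(u,Ou)$ with $O$ unitary. Invariance means

$$O(H'+iL_+O)=iL_+^\dagger+H'O ,$$

and $Y$ acts on the subspace as $H'+iL_+O$. Hence $\sigma(Y)=2\,{\rm Re}\,{\rm Tr}\,L_+O$.

Take diagonal elements of the invariance equation in an eigenbasis of $O$, with eigenvalues $o_j$, and write $\ell_j=(L_+)_{jj}$. The terms in $H'$ cancel, leaving $o_j^2\ell_j=\ell_j^*$. Thus $o_j\ell_j=\pm|\ell_j|$. Since ${\rm Re}\,\ell_j=\cos\theta\,(\Gamma+\Gamma')_{jj}>0$, the number ${\rm Re}\,o_j$ never vanishes, and its sign is the sign in this equation. Now $O$ is continuous in $\theta$ and equals $1$ at $\theta=0$, so all the signs are positive. It follows that

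$$\sigma(Y)=2\sum_j|\ell_j|\ \ge\ 2\,|{\rm Tr}\,L_+|=2D ,$$

which proves (21).

It remains to integrate over $y$. For this we use a form of spectral averaging [15]. Let $u_j(\kappa)$ be orthonormal eigenvectors of $H^*+\kappa\Gamma^*$, chosen analytic in the real parameter $\kappa$, with eigenvalues $y_j(\kappa)$. Put $v_j=dy_j/d\kappa=u_j^\dagger\Gamma^*u_j$ and $q_j=\|Pu_j\|^2$. For every $\kappa$,

$$\sum_jv_j=\gamma,\qquad\sum_jq_j=p^2 .$$

Since $\Gamma>0$, each $y_j$ increases from $-\infty$ to $\infty$ and has an inverse $\kappa_j(y)$.

At given $y$, the vectors $\psi_j=u_j/\sqrt{v_j}$, evaluated at $\kappa_j(y)$, satisfy $(y-H^*)\psi_j=\kappa_j\Gamma^*\psi_j$. They also satisfy $\psi_i^\dagger\Gamma^*\psi_j=\delta_{ij}$. For $\kappa_i\ne\kappa_j$ this follows from Hermiticity, and for $\kappa_i=\kappa_j$ from differentiating the eigenvalue equation. Consequently $h=-\sum_j\psi_j\psi_j^\dagger/(\kappa_j-i)$, and

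$$\gamma'(y)=\sum_j\frac{q_j}{v_j(1+\kappa^2)}\bigg|_{\kappa=\kappa_j(y)} .\tag{23}$$

The function $\Phi(\gamma')=B_\lambda(\gamma,\gamma')$ vanishes at $\gamma'=0$, and its second derivative is $-8\pi(1-\lambda)\gamma^2/D^3\le0$. It is therefore concave and subadditive. Apply subadditivity to (23), change variables from $y$ to $\kappa$ in each term, and then use Jensen's inequality with weights $v_j/\gamma$:

$$\int dy\,\Phi(\gamma')\le\int d\kappa\sum_jv_j\,\Phi\Big(\frac{q_j}{v_j(1+\kappa^2)}\Big)\le\int d\kappa\;\gamma\,\Phi\Big(\frac{p^2}{\gamma(1+\kappa^2)}\Big).\tag{24}$$

With $y=\gamma\kappa$, equations (21) and (24) give (17). For $M=1$ every step is an equality.

Finally we ask which resonances survive, keeping the pairing independent of energy. We assume that no state is decoupled from the normal leads: no eigenvector of $H$ is annihilated by $\Gamma$, and ${\cal G}$ has no pole at real $E$ and $\mu$. Both conditions hold, for example, when $\Gamma>0$.

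A real eigenvalue $\mu$ of $X'(E)$ is then a zero of $\det r_{ee}$. At such a point $R$ has an eigenvalue equal to one, and Andreev reflection is perfect in one channel. As $|E|\to\infty$, the eigenvalues of $X'$ approach those of its diagonal blocks. These lie strictly above the real axis, at heights independent of $E$. The set of biases for which $\sigma_-(X')>0$ is therefore open and bounded. If it is non-empty, $X'$ has a real eigenvalue at both its infimum and its supremum.

Our third result has two parts. First, **if reflection is nowhere perfect, then $\int\Lambda\,dE=2\pi^2p^2$ exactly.** Indeed $\sigma_-(X')$ then vanishes identically in (14).

For an interferometer with real contacts $\Gamma_1,\Gamma_2$ to two superconductors at phase difference $\phi$,

$$p^2={\rm Tr}\,\Gamma_1^2+{\rm Tr}\,\Gamma_2^2+2\cos\phi\;{\rm Tr}\,\Gamma_1\Gamma_2 .$$

So long as reflection is nowhere perfect, the total weight is purely sinusoidal in $\phi$, however sharp the individual resonances may be.

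Secondly, **if $p>\gamma$, reflection is perfect at two or more distinct biases, and hence at a non-zero bias.** To see this, subtract (19) from (14):

$$\int dE\,\sigma_-(X')\ \ge\ p^2\arccos(\gamma/p)-\gamma\sqrt{p^2-\gamma^2}\ >\ 0 .\tag{25}$$

The set on which $\sigma_-(X')>0$ is therefore non-empty, and its two extreme points are the required biases.

For a single level $\epsilon$, the eigenvalues of $X'$ are $\epsilon+i\gamma\pm\sqrt{E^2-p^2}$. There is no perfect reflection for $p<\gamma$, so the threshold cannot be lowered. For $p>\gamma$ it occurs at $\mu=\epsilon$ and $E=\pm\sqrt{p^2-\gamma^2}$, which is a double peak of the kind found in [1].

More can be said when $H$ and $W$ are real and $P=\Gamma_S$. Then $X'(0)$ is similar to $(H+i\Gamma+i\Gamma_S)\oplus(H+i\Gamma-i\Gamma_S)$. Each eigenvalue of the second block that lies below the real axis must cross it as $E$ increases. Counted with multiplicity, the points of perfect reflection at positive bias are at least as numerous as these eigenvalues. In particular, ${\rm Tr}\,\Gamma_S>\gamma$ guarantees one.

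We have replaced the two-level picture of finite-voltage Andreev resonances by exact statements for arbitrary dots. At any gap, the total resonant weight obeys the sum rule (14), and its average over a window of bias is bounded by (5). These are statements about integrals over bias, and they allow many resonances to survive at exceptional voltages. For energy-independent pairing, a single level is extremal for the integrated conductance and its counting statistics, and perfect resonances must survive above a sharp threshold. We have not extended these last two results to a finite gap, and charging effects are neglected throughout.

&nbsp;
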